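\documentclass[a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bs}[1]{\mathbf{#1}}
\newcommand{\RTD}{\mathcal{R}_{RTD}}

\begin{document}

\title{A short proof of the Rini--Tuninetti--Devroye inner bound for the discrete memoryless cognitive interference channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a cognitive interference channel, one of the two transmitters knows both messages. Rini, Tuninetti and Devroye gave an inner bound for this channel that unified the earlier ones and led to new capacity results. Their encoder searches three codebooks jointly, and its analysis is a multivariate covering argument. We prove their theorem in full without any joint search. The encoder fixes an erased copy of one codeword in advance, and then picks its codewords one at a time by rejection sampling. Every split of the binning rates is reached by adjusting the erasure probability. The error analysis uses a geometric sum, the law of large numbers and one union bound, which serves both receivers. The proof also shows that one of the five sub-messages and two of the eight decoding constraints are unnecessary. The capacity of the semi-deterministic channel and the capacity in the ``better cognitive decoding'' regime then follow by substitution.
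\end{abstract}

\section{Introduction}
\label{sec:intro}

A radio that shares a band with a licensed user has new options if it knows what that user is about to send. It can precode against the other signal, or it can help to deliver it. The cognitive interference channel is the basic model of this situation. It has two transmitter-receiver pairs, and the cognitive transmitter is given the message of the primary pair before transmission starts.

The model was introduced in \cite{DMT}. An outer bound and a first capacity result appeared in \cite{WVA}. Later inner bounds combined rate splitting \cite{HK}, superposition and Gel'fand--Pinsker binning \cite{GP}, as in \cite{MGKS}, and Cao and Chen \cite{CC} added Marton's broadcast binning \cite{Marton}. Rini, Tuninetti and Devroye \cite{RTD} brought these techniques together in one region, $\RTD$. Its achievability is the main theorem of \cite{RTD}, and the capacity results there are derived from it.

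The hard step in that theorem is the encoding. The cognitive transmitter must find a typical tuple of codewords in an array whose entries are dependent, because they share codewords. In \cite{RTD} this is handled by a variance computation over the possible overlaps, in the manner of the mutual covering lemma \cite{EGvdM}. The two-step encoder of \cite{RTD} also searches over pairs of codewords.

Several general methods for such schemes have appeared since. The theorems of Rini and Goldsmith \cite{RG} and of Lee and Chung \cite{LC} carry out the multivariate covering analysis for whole classes of networks. For Marton coding, Yassaee, Aref and Gohari \cite{YAG} analyze the array through a likelihood encoder and Jensen's inequality, and Liu, Cuff and Verd\'u \cite{LCV} prove a one-shot mutual covering lemma. Li and Anantharam \cite{LA} and Liu and Li \cite{LL} replace covering and packing by matching lemmas for Poisson and exponential processes. Our proof has no array to analyze and needs none of these tools.

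The ideas closest to ours come from successive coding. Chen, Tian, Berger and Hemami \cite{CTBH} insert a coarse version of one variable to turn joint multiple-description encoding into successive encoding. Runge and Kramer \cite{RK} reach Marton's two-auxiliary region with ordinary Gel'fand--Pinsker encoders on time-shifted blocks, and their polar code analysis describes the known part of the interference by an erased copy. We borrow this splitting device. What we add is that it can be placed inside the layered code for $\RTD$ without creating any new decoding constraint.

\subsection{Main contributions}

Section \ref{sec:model} fixes notation and Section \ref{sec:existing} states the theorem to be proved. The rest of the paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:seq} gives an inner bound whose encoder only ever scans a single list of independent codewords. Its complete error analysis is in Appendix \ref{app:error} and uses no covering, packing or typicality lemma.
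\item Section \ref{sec:comparison} shows that this bound contains $\RTD$, for every input distribution and every choice of binning rates. This proves the theorem of \cite{RTD}, with two of its constraints removed.
\item Section \ref{sec:capacity} recovers the two main capacity results of \cite{RTD} without Fourier--Motzkin elimination.
\end{itemize}

\section{Channel model, notation and definitions}
\label{sec:model}

A Discrete Memoryless Cognitive InterFerence Channel (DM-CIFC) is a memoryless channel $p_{Y_1,Y_2|X_1,X_2}$ on finite alphabets. The messages $W_1,W_2$ are independent and uniform, with rates $R_1,R_2$. Over $N$ channel uses, the cognitive transmitter sends $X_1^N(W_1,W_2)$, the primary transmitter sends $X_2^N(W_2)$, and receiver $i$ estimates $W_i$ from $Y_i^N$. The capacity region is the closure of the set of rate pairs for which both error probabilities can be made to vanish as $N\to\infty$.

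Auxiliary Random Variables (RVs) have finite alphabets and are jointly independent of $(Y_1,Y_2)$ given $(X_1,X_2)$. Boldface denotes sequences of length $N$, and a probability mass function (pmf) applied to sequences is the $N$-fold product. Conditional pmfs are fixed arbitrarily on conditions of probability zero. Logarithms are to base 2. We write
\[
S,\ U,\ V,\ T \quad\text{for the RVs}\quad U_{2c},\ U_{1c},\ U_{1pb},\ U_{2pb}\quad\text{of \cite{RTD}},
\]
and throughout we put $\beta_0=I(U;X_2|S)$.

\section{Existing results for the DM-CIFC}
\label{sec:existing}

\begin{thm}[\textbf{The $\RTD$ region} {\cite[Thm.~V.1]{RTD}}]
\label{thm:RTD}
The pair $R_1=R_{1c}+R_{1pb}$, $R_2=R_{2c}+R_{2pa}+R_{2pb}$ lies in the capacity region if, for some $p_{S,X_2,U,V,T,X_1}$, these five rates and the binning rates $R'_{1c},R'_{1pb},R'_{2pb}$ are nonnegative and satisfy
\begin{subequations}
\label{eq:RTD}
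\begin{align}
R'_{1c}&=\beta_0, \label{ra}\\
R'_{1c}+R'_{1pb}&\ge I(V;X_2|S,U)+\beta_0, \label{rb}\\
R'_{1c}+R'_{1pb}+R'_{2pb}&\ge I(V;X_2,T|S,U)+\beta_0, \label{rc}\\
R_{2c}+R_{1c}+R'_{1c}+R_{2pa}+R_{2pb}+R'_{2pb}&\le I(Y_2;S,U,X_2,T)+\beta_0, \label{rd}\\
R_{1c}+R'_{1c}+R_{2pa}+R_{2pb}+R'_{2pb}&\le I(Y_2;U,X_2,T|S)+\beta_0, \label{re}\\
R_{2pa}+R_{2pb}+R'_{2pb}&\le I(Y_2;X_2,T|S,U)+\beta_0, \label{rf}\\
R_{1c}+R'_{1c}+R_{2pb}+R'_{2pb}&\le I(Y_2;U,T|S,X_2)+\beta_0, \label{rg}\\
R_{2pb}+R'_{2pb}&\le I(Y_2;T|S,U,X_2), \label{rh}\\
R_{2c}+R_{1c}+R'_{1c}+R_{1pb}+R'_{1pb}&\le I(Y_1;S,U,V), \label{ri}\\
R_{1c}+R'_{1c}+R_{1pb}+R'_{1pb}&\le I(Y_1;U,V|S), \label{rj}\\
R_{1pb}+R'_{1pb}&\le I(Y_1;V|S,U). \label{rk}
\end{align}
\end{subequations}
\end{thm}

A remark in \cite{RTD} allows \eqref{rd}, \eqref{re}, \eqref{rg} and \eqref{ri} to be dropped in certain degenerate cases. We prove the theorem with the following exemptions, which include all of those cases.

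\begin{rem}
\label{rem:drop}
Constraints \eqref{rg} and \eqref{rh} are never needed. Constraint \eqref{rd} is not needed if $R_2=0$, nor \eqref{re} if $R_{2pa}=R_{2pb}=0$, nor \eqref{ri} if $R_1=0$.
\end{rem}

The next result is used only for the converses in Section \ref{sec:capacity}.

\begin{thm}[\textbf{Outer bound} {\cite[Thm.~3.2]{WVA}}]
\label{thm:outer}
The capacity region is contained in the closure of the union, over $p_{Q,X_1,X_2}$, of the sets of nonnegative pairs with
\begin{subequations}
\label{eq:outer}
\begin{align}
R_1&\le I(X_1;Y_1|X_2), \label{oa}\\
R_2&\le I(Q,X_2;Y_2), \label{ob}\\
R_1+R_2&\le I(Q,X_2;Y_2)+I(X_1;Y_1|Q,X_2). \label{oc}
\end{align}
\end{subequations}
\end{thm}

\section{A sequential inner bound}
\label{sec:seq}

The scheme keeps the superposition structure of \cite{RTD} and changes three things.

\noindent$\bullet$ \textbf{One private message per user.} The two private parts of $W_2$ are merged, and receiver 2 does not try to identify any bin index. This is non-unique decoding, as in \cite{CMGE}. That $R_{2pb}$ can be set to zero was noticed in \cite{RTD} for the sub-scheme used on semi-deterministic channels.

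\noindent$\bullet$ \textbf{An early layer.} An extra RV $E$ stands for the part of $T$ that is fixed before $V$ is chosen. It has no message or bin index of its own.

\noindent$\bullet$ \textbf{Sampling and thresholds.} Codewords are selected by rejection sampling \cite{vN} and decoded by likelihood-ratio thresholds \cite{Shannon}.

\begin{thm}[\textbf{The sequential region}]
\label{thm:seq}
Fix $p_{S,X_2,U,E,V,T,X_1}$ and define
\begin{align*}
Z_1&=V, & \beta_1&=I(V;X_2,E|S,U), & d_1&=0,\\
Z_2&=(X_2,E,T), & \beta_2&=I(T;V|S,U,X_2,E), & d_2&=\beta_0.
\end{align*}
The pair $R_1=R_{1c}+R_{1p}$, $R_2=R_{2c}+R_{2p}$ lies in the capacity region if the four rates are nonnegative and, for $i=1,2$,
\begin{subequations}
\label{eq:seq}
\begin{align}
R_{2c}+R_{1c}+\beta_0+R_{ip}+\beta_i&\le D_{i0}:=I(Y_i;S,U,Z_i)+d_i, \label{s0}\\
R_{1c}+\beta_0+R_{ip}+\beta_i&\le D_{i1}:=I(Y_i;U,Z_i|S)+d_i, \label{s1}\\
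R_{ip}+\beta_i&\le D_{i2}:=I(Y_i;Z_i|S,U)+d_i. \label{s2}
\end{align}
\end{subequations}
The three constraints of receiver $i$ may be omitted if $R_i=0$. The last two constraints of receiver 2 may be omitted if $R_{2p}=0$.
\end{thm}

We describe the code here and bound its error probability in Appendix \ref{app:error}.

\subsection{Rate splitting}

Lower each positive one of the four rates by the same small $\delta>0$. Since the capacity region is closed, it suffices to achieve the lowered rates, which we denote by the same symbols. Every retained constraint that contains a positive message rate now has slack at least $\delta$. Put $\epsilon=\delta/4$.

Write $w_i=(w_{ic},w_{ip})$, where a part of rate $R$ takes $\lceil 2^{NR}\rceil$ values. A part of rate zero thus takes one value.

\subsection{Codebook generation}

For $\ell=0,1,2$, let $\gamma_\ell=2^{N(\beta_\ell+\epsilon)}$ and let the bin index $k_\ell$ take $\lceil N\gamma_\ell\rceil$ values. Abbreviate $m=(w_{2c},w_{1c},k_0)$. Generate the codewords row by row as in Table \ref{tab:code}. Each one is drawn independently from the pmf shown, conditioned on the earlier codewords with matching indices.

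\begin{table}[h]
\centering
\caption{The codebooks, in the order of generation and of encoding.}
\label{tab:code}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|c|}
\hline
Codeword & Drawn from ($q$) & Target of the search ($r$) & $\gamma$\\ \hline
$\bs S(w_{2c})$ & $p(\bs s)$ & no search & \\
$\bs X_2(w_{2c},w_{2p})$ & $p(\bs x_2|\bs s)$ & no search & \\
$\bs U(m)$ & $p(\bs u|\bs s)$ & $p(\bs u|\bs s,\bs x_2)$ & $\gamma_0$\\
$\bs E(m,w_{2p})$ & $p(\bs e|\bs s,\bs x_2,\bs u)$ & no search & \\
$\bs V(m,w_{1p},k_1)$ & $p(\bs v|\bs s,\bs u)$ & $p(\bs v|\bs s,\bs x_2,\bs u,\bs e)$ & $\gamma_1$\\
$\bs T(m,w_{2p},k_2)$ & $p(\bs t|\bs s,\bs x_2,\bs u,\bs e)$ & $p(\bs t|\bs s,\bs x_2,\bs u,\bs e,\bs v)$ & $\gamma_2$\\ \hline
\end{tabular}
\end{table}

\subsection{Encoding}

Let $q,r$ be pmfs on a finite set, let $\gamma\ge2$, and let $C_1,\dots,C_M$ be iid with pmf $q$. A \emph{search with target $r$} reads this list in order. It accepts $C_k$ with probability $r(C_k)/(\gamma q(C_k))$ if that number is at most one, and rejects $C_k$ otherwise. It stops at the first accepted index $K$, and fails if there is none.

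Transmitter 2 sends $\bs X_2(w_{2c},w_{2p})$. Transmitter 1 knows both messages and goes down Table \ref{tab:code}. It looks up $\bs S$ and $\bs X_2$, searches over $k_0$ for $\bs U$, looks up $\bs E$, searches over $k_1$ for $\bs V$, and searches over $k_2$ for $\bs T$. It then sends a sequence drawn from $p(\bs x_1|\bs s,\bs x_2,\bs u,\bs e,\bs v,\bs t)$. If a search fails, it sends a fixed sequence and we count an error. We take $N$ large enough that every $\gamma_\ell\ge2$.

\begin{lem}
\label{lem:search}
A search has the following properties.
\begin{enumerate}
\item[(a)] If $r(c)\le\gamma q(c)$, it succeeds and selects the value $c$ with probability at least $(1-e^{-M/\gamma})\,r(c)$.
\item[(b)] Given success and the values of $K$ and $C_K$, each other entry of the list has conditional pmf at most $2q$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app:lemma}. Part (b) deals with the dependence between the selected index and the unselected codewords, an issue also treated in \cite{MLK,LC}.

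\subsection{Decoding}

A \emph{candidate} at receiver $i$ is an index tuple $(m,w_{ip},k_i)$. It specifies a value of $w_i$ and codewords $(\bs s,\bs u,\bs z_i)$. For a fixed candidate, these codewords are generated iid from
\[
q_1=p_{S,U,V},\qquad\text{respectively}\qquad q_2=p_{S,U}\,p_{X_2|S}\,p_{E,T|S,U,X_2}.
\]
For $j=0,1,2$, cut the triple $(S,U,Z_i)$ into a head $G$, made of its first $j$ entries, and a tail $F$, made of the rest. The candidate \emph{passes} if, for all three cuts,
\begin{equation}
\label{eq:test}
p(\bs f|\bs g,\bs y_i)\ \ge\ 2^{N(D_{ij}-\epsilon)}\,q_i(\bs f|\bs g).
\end{equation}
Receiver $i$ outputs the message of any passing candidate, and declares an error if there is none.

The thresholds are chosen so that, under $p$,
\begin{equation}
\label{eq:mean}
\mathbb E\log\frac{p(F|G,Y_i)}{q_i(F|G)}
=I(Y_i;F|G)+\mathbb E\log\frac{p(F|G)}{q_i(F|G)}=D_{ij}.
\end{equation}
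Indeed, for every cut the last ratio equals $1$ if $i=1$, and equals $p(X_2|S,U)/p(X_2|S)$ if $i=2$.

\section{Containment of the $\RTD$ region}
\label{sec:comparison}

\begin{proof}[Proof of Theorem \ref{thm:RTD} and Remark \ref{rem:drop}]
Take a distribution and rates that satisfy \eqref{eq:RTD}, apart from the constraints exempted in Remark \ref{rem:drop}. Set
\[
R_{1p}=R_{1pb},\qquad R_{2p}=R_{2pa}+R_{2pb},\qquad b=I(V;X_2|S,U),\qquad c=I(V;T|S,U,X_2).
\]
Constraints \eqref{ra}--\eqref{rc} say that $R'_{1c}=\beta_0$, $R'_{1pb}\ge b$ and $R'_{1pb}+R'_{2pb}\ge b+c$. Choose $\lambda\in[0,1]$ with $\lambda c=\min\{c,\,R'_{1pb}-b\}$.

Let $E$ equal $T$ with probability $\lambda$ and a new erasure symbol otherwise, the choice being independent of all other RVs. Conditioning on whether an erasure occurred gives
\[
\beta_1=b+\lambda c\le R'_{1pb},\qquad
\beta_2=(1-\lambda)c=\max\{0,\,b+c-R'_{1pb}\}\le R'_{2pb}.
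\]
Since $E$ is generated from $T$ alone, replacing $(X_2,T)$ by $Z_2=(X_2,E,T)$ does not change the right sides of \eqref{rd}--\eqref{rf}. Hence \eqref{ri}--\eqref{rk} imply \eqref{eq:seq} for $i=1$, and \eqref{rd}--\eqref{rf} imply \eqref{eq:seq} for $i=2$. Constraints \eqref{rg} and \eqref{rh} were not used. In the other cases of Remark \ref{rem:drop}, the corresponding constraint in \eqref{eq:seq} may be omitted. Theorem \ref{thm:seq} now applies.
\end{proof}

\begin{rem}
The values $\lambda=0$ and $\lambda=1$ correspond to the two orders in which $V$ and $T$ could be chosen. Time sharing between these two codes does not directly give the theorem, because either one may violate \eqref{eq:seq} even at arbitrarily small message rates. The erased copy mixes the two orders inside one code. It costs nothing in decoding, because a wrong $w_2$ changes the indices of $\bs X_2$, $\bs E$ and $\bs T$ together. These three codewords therefore act as the single layer $Z_2$.
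\end{rem}

\section{Capacity results for the DM-CIFC}
\label{sec:capacity}

Both results below are due to \cite{RTD}. The converse in each is Theorem \ref{thm:outer}. For achievability we fix $p_{Q,X_1,X_2}$ and a pair satisfying \eqref{eq:outer}, and apply Theorem \ref{thm:RTD} with Remark \ref{rem:drop}. RVs that are not mentioned are constant, and rates that are not mentioned are zero.

\begin{cor}[\textbf{Better cognitive decoding}]
If $I(Y_1;Q,X_2)\ge I(Y_2;Q,X_2)$ for all $p_{Q,X_1,X_2}$, the outer bound of Theorem \ref{thm:outer} is the capacity region.
\end{cor}

\begin{proof}
Take $S=X_2$, $U=Q$, $V=X_1$ and
\[
R_{2c}=R_2,\qquad R_{1pb}=\min\{R_1,\,I(X_1;Y_1|Q,X_2)\},\qquad R_{1c}=R_1-R_{1pb}.
\]
Then \eqref{ra}--\eqref{rc}, \eqref{rf} and \eqref{rk} hold trivially, \eqref{re} is exempt, and \eqref{rj} is \eqref{oa}. Constraint \eqref{rd} is \eqref{ob} if $R_{1c}=0$, and is \eqref{oc} otherwise. Finally, \eqref{ri} follows from \eqref{oc}, the hypothesis and the chain rule.
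\end{proof}

\begin{cor}[\textbf{Semi-deterministic channels}]
If $Y_1$ is a function of $(X_1,X_2)$, the capacity region is the closure of the union, over $p_{Q,X_1,X_2}$, of the sets of nonnegative pairs with
\[
R_1\le H(Y_1|X_2),\qquad R_2\le I(Y_2;Q,X_2),\qquad R_1+R_2\le I(Y_2;Q,X_2)+H(Y_1|Q,X_2).
\]
\end{cor}

\begin{proof}
For such channels these inequalities are \eqref{eq:outer}. Take $V=Y_1$, $T=Q$ and
\[
R_{1pb}=R_1,\qquad R_{2pa}=R_2,\qquad R'_{1pb}=H(Y_1)-R_1,\qquad R'_{2pb}=I(Y_2;Q,X_2)-R_2.
\]
Then \eqref{ra}, \eqref{rd}--\eqref{rf} and \eqref{ri}--\eqref{rk} hold with equality. The remaining requirements are \eqref{rb}, $R'_{2pb}\ge0$ and \eqref{rc}. They are the three stated inequalities, in that order.
\end{proof}

\section{Conclusion}

The region $\RTD$ can be achieved without joint binning. Once the private parts of the primary message are merged, an erased copy of $T$ can be added at no cost, and the encoder reduces to three searches through single lists. The price is one auxiliary RV with no index of its own. We do not claim that the sequential region is strictly larger than $\RTD$ after the union over distributions.

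\appendices

\section{Error analysis for Theorem \ref{thm:seq}}
\label{app:error}

Probabilities are taken over the codebooks, the randomness of transmitter 1 and the channel. By symmetry, assume that all four message parts equal 1. When the searches succeed, let $K_0,K_1,K_2$ be the selected indices, put $\bar m=(1,1,K_0)$, and let
\[
\omega=(\bs s,\bs x_2,\bs u,\bs e,\bs v,\bs t,\bs x_1,\bs y_1,\bs y_2)
\]
collect the selected codewords, the input and the outputs. Both receivers are correct if the searches succeed, the selected codewords pass at both receivers, and no candidate with a wrong message passes.

\subsection{Encoding errors and the correct candidates}

Let $\mathcal A$ be the set of $\omega$ with $p(\omega)>0$ that satisfy the six tests \eqref{eq:test} and the three inequalities $r\le\gamma_\ell\, q$ for the search rows of Table \ref{tab:code}. Under $p$, the logarithm of each of these nine likelihood ratios is a sum of $N$ iid terms. The terms have mean $D_{ij}$ for the tests, by \eqref{eq:mean}, and mean $\beta_\ell$ for the searches. The law of large numbers gives $p(\mathcal A)\to1$.

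When a search begins, its list has not been read, so given the earlier steps it is iid with the pmf $q$ in its row. By Lemma \ref{lem:search}(a), each search produces the relevant entry of a given $\omega\in\mathcal A$ with probability at least $1-e^{-N}$ times the conditional pmf under $p$ of that entry given the preceding ones. Every other entry is drawn exactly from that conditional pmf. By the chain rule,
\[
\Pr[\text{the searches succeed and the outcome is }\omega]\ \ge\ (1-e^{-N})^3\,p(\omega),\qquad\omega\in\mathcal A.
\]
Summing over $\mathcal A$ shows that, with probability tending to one, the searches succeed and the selected codewords pass at both receivers.

\subsection{Decoding errors at both decoders}

Condition on successful searches and on the values of $(K_0,K_1,K_2,\omega)$. Call a candidate at receiver $i$ \emph{wrong} if its $w_i$ differs from $(1,1)$, and sort the wrong candidates as in Table \ref{tab:errors}. A candidate in class $j$ shares the head $\bs g$ of cut $j$ with the selected codewords.

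\begin{table}[h]
\centering
\caption{Wrong candidates at receiver $i$.}
\label{tab:errors}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|c|l|l|}
\hline
Class $j$ & Indices & Head & Tail & Wrong at receiver 1 if & Wrong at receiver 2 if\\ \hline
0 & $w_{2c}\ne1$ & none & $S,U,Z_i$ & $(w_{1c},w_{1p})\ne(1,1)$ & always\\
1 & $w_{2c}=1$, $m\ne\bar m$ & $S$ & $U,Z_i$ & $(w_{1c},w_{1p})\ne(1,1)$ & $w_{2p}\ne1$\\
2 & $m=\bar m$ & $S,U$ & $Z_i$ & $w_{1p}\ne1$ & $w_{2p}\ne1$\\ \hline
\end{tabular}
\end{table}

The transmitters read only $\bs S(1)$, $\bs X_2(1,1)$, $\bs E(\bar m,1)$ and the three lists $\bs U(1,1,\cdot)$, $\bs V(\bar m,1,\cdot)$, $\bs T(\bar m,1,\cdot)$. By the table, the tail of a wrong candidate contains none of these codewords, with one exception: in class 1, its $\bs U(m)$ may be an unselected entry of the first list. The later steps depend on that list only through $K_0$ and $\bs U(\bar m)$. So Lemma \ref{lem:search}(b) bounds the conditional pmf of this entry by $2p(\bs u|\bs s)$. All other codewords of the tail retain their generating pmfs, given the codewords on which they are superposed.

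The tail therefore has conditional pmf at most $2q_i(\cdot|\bs g)$. Using only test $j$ in \eqref{eq:test},
\begin{equation}
\label{eq:false}
\Pr[\text{the candidate passes}\mid K_0,K_1,K_2,\omega]
\ \le\ 2\sum_{\bs f}2^{-N(D_{ij}-\epsilon)}\,p(\bs f|\bs g,\bs y_i)
\ =\ 2\cdot2^{-N(D_{ij}-\epsilon)}.
\end{equation}

Let $L_{ij}$ be the left side of the constraint in \eqref{eq:seq} whose right side is $D_{ij}$. Counting the free indices shows that class $j$ at receiver $i$ has at most $2^{N(L_{ij}+2\epsilon+o(1))}$ members. If the constraint was omitted, the table shows that the class is empty. If the class is not empty, some message part whose rate occurs in $L_{ij}$ takes a value other than 1. That rate is then positive, so $L_{ij}\le D_{ij}-\delta$. By \eqref{eq:false} and the union bound over the six classes, some wrong candidate passes with conditional probability at most
\[
12\cdot2^{-N(\delta-3\epsilon-o(1))}=2^{-N(\epsilon-o(1))}\ \longrightarrow\ 0,
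\]
uniformly in the conditioning.

The average error probability thus tends to zero. Fixing the codebooks and the random seed of transmitter 1 at values that do at least as well as the average gives deterministic codes. This proves Theorem \ref{thm:seq}.\hfill$\square$

\section{Proof of Lemma \ref{lem:search}}
\label{app:lemma}

A single trial draws and accepts the value $c$ with probability $r(c)/\gamma$ if $r(c)\le\gamma q(c)$, and with probability zero otherwise. Its total acceptance probability $\pi$ therefore satisfies $\pi\le1/\gamma\le1/2$. The trials are independent, so the probability in (a) is
\[
\frac{r(c)}{\gamma}\sum_{k=0}^{M-1}(1-\pi)^k\ \ge\ r(c)\bigl(1-(1-1/\gamma)^M\bigr)\ \ge\ r(c)\,(1-e^{-M/\gamma}).
\]
For (b), an entry after $K$ still has pmf $q$. An entry before $K$ is conditioned only on its own rejection, so its pmf is at most $q/(1-\pi)\le2q$.\hfill$\square$

\end{document}
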